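\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheoremstyle{sl}{.1in}{.1in}{\slshape}{}{\bfseries}{.}{.5em}{}
\theoremstyle{sl}
\newtheorem*{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sym}{\operatorname{Sym}_\Gamma}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\re}{\operatorname{Re}}
\title{Bumpy Riemannian Metrics and Branched Covers of Closed Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moore's bumpy metric theorem describes the Jacobi fields of the prime closed minimal surfaces in a generic Riemannian manifold of dimension at least four. We remove the hypothesis that the surface be prime. For a generic metric, the branched covers with a prescribed space of normal Jacobi fields form a submanifold of explicit codimension, and we determine exactly which representations of the deck group can occur. Almost every cover lies on a nondegenerate critical submanifold, but the energy is a Morse--Bott function in all genera only when all minimal surfaces are stable.
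\end{abstract}

\section{Introduction}

Morse theory requires information about every critical point of a function. For closed geodesics this is supplied by Abraham's theorem \cite{A}: when the metric is generic, each nonconstant closed geodesic, whether prime or iterated, lies on a nondegenerate critical circle. The corresponding theorem of Moore \cite{Mo1} for closed minimal surfaces concerns only the prime ones. Our goal is to determine what is true for the others.

Let $M$ be a closed connected Riemannian manifold, and let $\Sigma$ be a closed connected oriented surface with Teichm\"uller space $\mathcal T$. A {\em parametrized minimal surface\/} is a nonconstant critical point of the energy
$$E:\hbox{Map}(\Sigma,M)\times\mathcal T\longrightarrow\R,\qquad E(h,\omega)=\frac12\int_\Sigma|dh|^2\,dA,$$
where the mapping space is completed in a Sobolev norm of high order. Such an $h$ is a conformal harmonic map. We write $\nu$ for its total branching order and $G$ for the identity component of the conformal group of $\Sigma$, which has dimension six, two or zero. The kernel $K(h)$ of the second variation of area is the space of {\em normal Jacobi fields}, and $h$ is {\em stable\/} if this second variation is nonnegative.

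\begin{definition}
A finite-dimensional manifold of critical points is a {\em nondegenerate critical submanifold\/} if its tangent space at each point is the whole kernel of the Hessian. A minimal surface is {\em prime\/} if it is not a cover, branched or unbranched, of degree greater than one of another minimal surface, orientable or not. A property holds for a {\em generic\/} metric if it holds on a countable intersection of dense open sets in the $C^\infty$ topology.
\end{definition}

Every parametrized minimal surface factors as $h=f\circ\phi$, where $f:S\to M$ is prime and $\phi:\Sigma\to S$ is a conformal branched cover (\cite{GOR}, \cite[\S6]{Mo1}). Moore's theorem states that if $\dim M\ge4$ and the metric is generic, every prime $f$ is an immersion with transversal crossings, whose only Jacobi fields come from conformal automorphisms. Nguyen \cite{N} has obtained a version within a conformal class. Moore \cite{Mo2} extended nondegeneracy to unbranched covers of tori and Klein bottles, and White \cite{W2} extended it to all unbranched covers.

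Branched covers are different, because they come in continuous families. To describe their Jacobi fields we pass to Galois closures.

\begin{definition}
Let $\Gamma$ be a finite group. A {\em $\Gamma$-cover\/} of a closed connected surface $S$ is a connected Galois branched cover $\pi:\tilde\Sigma\to S$ with deck group $\Gamma$. Its branch values are denoted by $p_1,\dots,p_b$, and $\tau_j\in\Gamma$ denotes a generator of the stabilizer of a point over $p_j$. Moving the branch values produces a $2b$-dimensional manifold $\mathcal H_\pi$ of $\Gamma$-covers, a covering space of the space of ordered $b$-tuples of distinct points of $S$.
\end{definition}

Covers are always given the conformal structure pulled back from $S$. The space $K(f\circ\pi)$ is a real representation of $\Gamma$. Any branched cover has the form $\phi:\tilde\Sigma/\Delta\to S$ for a $\Gamma$-cover $\pi$ and a subgroup $\Delta\subset\Gamma$, and then
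\begin{equation}\label{E:fixed}
K(f\circ\phi)=K(f\circ\pi)^\Delta .
\end{equation}

\begin{definition}
Let $K$ be a finite-dimensional real representation of $\Gamma$. Let $c(K)$ be the dimension of the space $\Sym(K)$ of invariant symmetric bilinear forms on $K$, and let $b(K)$ be the number of $j$ for which $\tau_j$ acts nontrivially on $K$. We call $K$ {\em admissible\/} for $\pi$ if
$$c(K')\le 2\,b(K')\qquad\hbox{for every subrepresentation $K'\subset K$.}$$
\end{definition}

Explicitly, if the irreducible representation $U_i$ occurs $k_i$ times in $K$ and has commutant of dimension $\kappa_i\in\{1,2,4\}$, then $c(K)=\sum_i\big(k_i+\frac12\kappa_ik_i(k_i-1)\big)$.

\begin{main}
Let $M$ be a closed connected manifold of dimension at least four.
\begin{enumerate}
\item For a generic metric, every prime minimal surface $f:S\to M$, every $\Gamma$-cover $\pi$ of $S$ and every representation $K$ of $\Gamma$, the set
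$$\{\pi'\in\mathcal H_\pi: K(f\circ\pi')\cong K\}$$
is a smooth submanifold of codimension $c(K)$. It is empty unless $K$ is admissible.
\item For a generic metric, a parametrized minimal surface $h=f\circ\phi$ lies on a nondegenerate critical submanifold if and only if $K(h)=0$. Near $h$ this submanifold consists of covers of $f$ and has dimension $2\nu+\dim G$. In each $\mathcal H_\pi$, the covers with nonzero normal Jacobi fields form a closed set of measure zero.
\item Admissibility is the only restriction. Let $\pi$ be a $\Gamma$-cover of any closed connected surface $S$, and let $K$ be admissible. Then there is a $C^\infty$-open and $C^0$-dense set of metrics on $M$, each of which has a prime minimal immersion $f:S\to M$ with $K(f\circ\pi')\cong K$ for some $\pi'\in\mathcal H_\pi$.
\end{enumerate}
\end{main}

When $b=0$ only $K=0$ is admissible, and we recover the nondegeneracy statements of Moore and White. We use their theorems for the prime surfaces themselves. When $b>0$ we obtain sharp bounds such as the following.

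\begin{corollary}\label{C:bounds}
Suppose that $\dim M\ge4$, the metric is generic and $f$ is prime. Let $k=\dim K(f\circ\phi)$.
\begin{enumerate}
\item If $\phi$ has $b$ branch values and doubly transitive monodromy, then $k(k+1)\le4b$. This applies to double covers, and to rational maps of degree $d$ with $2d-2$ distinct branch values.
\item If $f$ is a two-sphere and $\phi$ is a rational map with two branch values, then $k\le8$, whatever the degree.
\end{enumerate}
Every value allowed in the first case occurs for a nonempty open set of metrics on $M$. So does $k=8$ in the second case, in each degree $d\ge9$.
\end{corollary}

One might hope that the degenerate covers of part 3 require specially constructed metrics. In fact every unstable minimal surface has them.

\begin{theorem}\label{T:unstable}
Let $h:\Sigma\to M$ be an unstable parametrized minimal surface for an arbitrary metric.
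\begin{enumerate}
\item For every large $s$, some double cover of $h$, branched over $2s$ points of $\Sigma$, lies on no nondegenerate critical submanifold.
\item If $\Sigma=S^2$ and $K(h)=0$, then for every large $d$ the same is true of $h\circ\phi$ for some rational map $\phi$ of degree $d$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:MB}
For a generic metric on a closed manifold of dimension at least four, all parametrized minimal surfaces lie on nondegenerate critical submanifolds if and only if all of them are stable. The same equivalence holds for two-spheres alone.
\end{corollary}

For example, a metric near the round metric on $S^n$, $n\ge4$, has a minimal two-sphere \cite{SU}, which is unstable \cite{MM}. For generic such metrics, $E$ therefore fails to be Morse--Bott already in genus zero. We do not decide whether a generic metric on every closed manifold has an unstable minimal surface. In dimension three our proof gives parts 1 and 2 of the Main Theorem for covers of immersions, but we do not treat covers of branched prime surfaces.

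The closest model for part 1 is Wendl's stratification of multiply covered holomorphic curves \cite{We}; see also Doan and Walpuski \cite{DW}. The rank estimate of \S\ref{S:petri} follows his method. Bagherifard \cite{B} has adapted this method, including Petri's condition, to the Jacobi operator in order to count minimal tori. Theorem~1.1 of \cite{B} states that generic metrics in dimension at least six are super-rigid, meaning that multiple covers have no normal Jacobi fields. Part 3 shows that such a statement cannot include all branched covers, if Jacobi fields are understood as they are here. The codimension $c(K)$ goes back to Arnold \cite{Arn}. Related genericity theorems for Laplace and Schr\"odinger operators appear in \cite{GK} and \cite{MS}. Extra Jacobi fields on special covers of the equator of the round $S^3$ are known from \cite{MR} and \cite{EK}. In part 3 we use Colin de Verdi\`ere's idea \cite{CdV} of prescribing multiplicities by approximating a graph and applying a degree argument.

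The article is organized as follows. In \S\ref{S:prelim} we compare the Hessians of energy and area and set up families of covers. In \S\ref{S:petri} we show that for a generic potential, Jacobi fields satisfy no quadratic relations. Parts 1 and 2 of the Main Theorem are proved in \S\ref{S:bumpy}, and part 3 in \S\ref{S:prescribe}. Unstable surfaces are treated in \S\ref{S:unstable}.

\section{Preliminaries}\label{S:prelim}

\subsection{Second variation of area}

Let $h$ be a parametrized minimal surface and $z=x+iy$ a conformal coordinate. The local sections $h_z$ generate a holomorphic line bundle ${\bf L}\subset h^*TM\otimes\C$ of degree $\chi(\Sigma)+\nu$, which is smooth across the branch points \cite[\S2]{Mo1}. The real vectors orthogonal to ${\bf L}$ form the normal bundle $N$. In terms of a smooth conformal metric on $\Sigma$, the second variation of area is
\begin{equation}\label{E:Q}
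Q_h(u,v)=\int_\Sigma\big(\langle\nabla u,\nabla v\rangle+\langle Wu,v\rangle\big)\,dA,\qquad u,v\in L^2_1(N),
\end{equation}
where $\nabla$ is the normal connection and $W$ is a smooth symmetric endomorphism of $N$. The same formula holds for minimal immersions of nonorientable surfaces.

The form $Q_h$ is Fredholm with finite Morse index $\ind Q_h$. Its kernel consists of the smooth solutions of $Ju=0$, where $J=\nabla^*\nabla+W$. A solution on a connected open set which vanishes to infinite order at a point is zero \cite{Aro}. If $\phi$ is a branched cover, then $Q_{h\circ\phi}$ is obtained by pulling back the integrand of (\ref{E:Q}). This gives (\ref{E:fixed}).

A prime minimal immersion $f:S\to M$ has a nonempty open set of {\em injective points}, those with $f^{-1}(f(x))=\{x\}$; see \cite[\S6]{Mo1}. The following perturbation is of the kind used in \cite{W2}.

\begin{lemma}\label{L:perturb}
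Let $f$ be a minimal immersion for $g$, and let $A$ be a symmetric endomorphism of $N$ with compact support in the set of injective points. There is a metric $g_A$, conformal to $g$ and equal to $g$ along $f$, for which $f$ is minimal with Jacobi operator $J+A$. It can be chosen arbitrarily $C^0$-close to $g$. It can also be chosen so that $g_A\to g$ smoothly when $A\to0$ smoothly with fixed support.
\end{lemma}

\noindent Proof: In a tubular neighborhood of the support put $\psi(\exp v)=\frac12\beta(|v|)\langle Av,v\rangle$, where $\beta$ is a cutoff with small support which equals one near zero. Let $g_A=(1+\psi)g$. For a variation with normal velocity $u$, this changes the area at time $t$ by $\frac12t^2\int\langle Au,u\rangle\,dA+O(t^3)$. \qed

\subsection{Finite-dimensional reduction}\label{S:reduction}

Let $Q$ be a bounded symmetric $\Gamma$-invariant form on a real Hilbert space $\mathbb H$, and let $m:\mathbb H\to F$ be a bounded equivariant surjection onto a finite-dimensional representation. Suppose that $Q$ identifies $\ker m$ with its dual; this is an open condition on $Q$. Each $\xi\in F$ then has a unique preimage $R\xi$ which is $Q$-orthogonal to $\ker m$. The {\em reduction\/} of $Q$ along $m$ is
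$$\Phi(Q)=Q(R\,\cdot\,,R\,\cdot\,)\in\Sym(F).$$
Thus $\Phi(Q)(\xi,\xi)$ is the critical value of $Q(u,u)$ on $m^{-1}(\xi)$. Since $Q$ is the orthogonal sum of $\Phi(Q)$ and $Q|_{\ker m}$, the map $R$ carries $\ker\Phi(Q)$ isomorphically onto $\ker Q$, and a reduction of a reduction is a reduction. Both $R$ and $\Phi$ depend smoothly on $Q$. The derivative of $R$ takes values in $\ker m$, so
\begin{equation}\label{E:dPhi}
d\Phi(\dot Q)=\dot Q(R\,\cdot\,,R\,\cdot\,).
\end{equation}
If $Q$ is Fredholm, any equivariant projection onto $\ker Q$ can serve as $m$. In that case $R$ is the inclusion and $\Phi(Q)=0$.

\begin{definition}
A smooth finite-dimensional family $Q_t$ of invariant Fredholm forms is {\em regular\/} at $t$ if the linear map $\dot t\mapsto\dot Q|_{\ker Q_t}$ is onto $\Sym(\ker Q_t)$.
\end{definition}

\begin{lemma}\label{L:regular}
Suppose that $Q_t$ is regular at $t_0$, and let $K=\ker Q_{t_0}$.
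\begin{enumerate}
\item There is a neighborhood of $t_0$ on which every sufficiently $C^1$-close family is regular and has kernel isomorphic to $K$ at some point.
\item Near $t_0$, the set $\{t:\ker Q_t\cong K\}$ is a submanifold of codimension $c(K)$. Its tangent space at $t_0$ is $\{\dot t:\dot Q|_K=0\}$.
\item There are $t$ arbitrarily near $t_0$ such that $Q_t$ has zero kernel and is negative definite on a subrepresentation isomorphic to $K$.
\end{enumerate}
\end{lemma}

\noindent Proof: Reduce along a projection onto $K$. By (\ref{E:dPhi}), the map $t\mapsto\Phi(Q_t)$ is a submersion at its zero $t_0$. A $C^1$-close map is a submersion near $t_0$ and has a zero there. Every invariant form on a subrepresentation of $K$ extends to $K$, so (\ref{E:dPhi}) shows that a family is regular wherever its reduction is a submersion. Moreover $\ker Q_t\cong K$ exactly when $\Phi(Q_t)=0$. This proves the first two assertions. For the third, choose $t$ with $\Phi(Q_t)$ negative definite. \qed

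\subsection{Second variation of the two-variable energy}

\begin{proposition}\label{P:hessian}
At a parametrized minimal surface $h$, the Hessian of $E$ has index $\ind Q_h$ and nullity $2\nu+\dim G+\dim K(h)$. If $h=f\circ\phi$ with $f$ an immersion, the nearby branched covers of $f$ form a manifold of critical points of dimension $2\nu+\dim G$.
\end{proposition}

\noindent Proof: For the conformal structure with Beltrami differential $\mu$, the energy of any map $h$ is
\begin{equation}\label{E:beltrami}
E(h,\mu)=E(h,0)-4\re\int\mu\langle h_z,h_z\rangle\,dx\,dy+4\int|\mu|^2|h_z|^2\,dx\,dy+O(\|\mu\|_\infty^3),
\end{equation}
where $\langle\cdot,\cdot\rangle$ is extended complex bilinearly. We represent $T_\omega\mathcal T$ by a space of smooth Beltrami differentials dual to the holomorphic quadratic differentials. Ejiri and Micallef \cite[\S2]{EM} proved that at a possibly branched minimal surface, the second variation of energy for fixed conformal structure is
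$$Q_h(X^\perp,X^\perp)+8\int|(\nabla_{\bar z}X)^{\bf L}|^2\,dx\,dy,$$
where the superscripts denote components in $N$ and ${\bf L}$. Together with (\ref{E:beltrami}), this gives
$$d^2E\big((X,\mu),(X,\mu)\big)=Q_h(X^\perp,X^\perp)+8\int|\mathcal D(X,\mu)|^2\,dx\,dy,\qquad \mathcal D(X,\mu)=(\nabla_{\bar z}X)^{\bf L}-\mu h_z.$$

Let $\mathcal D^\top$ be the restriction of $\mathcal D$ to pairs with $X^\perp=0$. It is the $\bar\partial$-operator of ${\bf L}$ plus a term of finite rank. A functional which vanishes on its image is a holomorphic ${\bf L}^*$-valued one-form $\alpha$, such that the holomorphic quadratic differential $\alpha(\partial h)$ annihilates $T_\omega\mathcal T$. Hence $\alpha=0$, and $\mathcal D^\top$ is onto. By the Riemann--Roch theorem its kernel has real dimension
$$3\chi(\Sigma)+2\nu+\dim\mathcal T=2\nu+\dim G.$$
The map $(X,\mu)\mapsto(X^\perp,\mathcal D(X,\mu))$ is therefore onto, with kernel of this dimension. The formulas for index and nullity follow.

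If $h=f\circ\phi$, we may replace $S$ by its orientation cover and regard $\phi$ as holomorphic. Then $\mathcal D^\top$ is the linearization of the Cauchy--Riemann equation for the pair $(\phi,\omega)$. The last assertion follows from the implicit function theorem. \qed

\begin{lemma}\label{L:constant}
If $h$ lies on a nondegenerate critical submanifold, then all critical points near $h$ have the same index and nullity as $h$.
\end{lemma}

\noindent Proof: The Euler--Lagrange map is Fredholm, so the nearby critical points lie in a manifold whose dimension is the nullity of $h$. Near $h$ this manifold contains the critical submanifold, which has the same dimension, and so the two coincide. Thus the nullity is locally constant. The reductions of the nearby Hessians to the kernel at $h$ then vanish, so the index is also locally constant. \qed

\subsection{Moving the branch points}\label{S:moving}

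Let $\pi$ be a $\Gamma$-cover of $S$, and let $T$ be an open ball about $0$ in $\R^{2b}$. Choose a smooth family $\chi_t$, $t\in T$, of diffeomorphisms of $S$ with $\chi_0=\hbox{id}$, such that $t\mapsto(\chi_t(p_1),\dots,\chi_t(p_b))$ is an open embedding. We call $\pi_t=\chi_t\circ\pi$ a {\em local family}. Local families are charts for $\mathcal H_\pi$.

Suppose that $Q$ is a form of type (\ref{E:Q}) on a bundle $N$ over $S$, and fix a smooth lift of $\chi_t$ to $N$. The coefficients of $\chi_t^*Q$ depend smoothly on $t$. Pulling back by the fixed map $\pi$ gives a smooth family $Q_t$ of invariant Fredholm forms on the fixed space $L^2_1(\pi^*N)$. The smooth structures on $\tilde\Sigma$ determined by different conformal structures on $S$ are bi-Lipschitz equivalent, so they define the same space $L^2_1$. Hence $Q_t$ is identified with $Q_{f\circ\pi_t}$ when $Q=Q_f$.

For a given conformal structure we can take $\chi_t$ to be a translation in a conformal coordinate near each $p_j$. The pulled back conformal structures are then smooth and depend smoothly on $t$. Thus moving the branch values of any cover moves the corresponding critical point continuously in $\hbox{Map}(\Sigma,M)\times\mathcal T$.

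\section{Quadratic relations among Jacobi fields}\label{S:petri}

\begin{definition}
The operator $J=\nabla^*\nabla+W$ satisfies {\em Petri's condition\/} at a point $p$ if, for all linearly independent germs $u_1,\dots,u_s$ of solutions of $Ju=0$ at $p$, the only real symmetric matrix $(c_{ij})$ with $\sum c_{ij}\,u_i\otimes u_j=0$ near $p$ is zero.
\end{definition}

The condition fails for the flat Laplacian, since $1\cdot(xy)=x\cdot y$. However, it holds for a generic potential.

\begin{proposition}\label{P:petri}
Let $D$ be a closed disk in a surface and $p$ an interior point of $D$. In the Fr\'echet space of smooth symmetric endomorphisms $A$ supported in $D$, those for which $J+A$ fails Petri's condition at $p$ form a meager set.
\end{proposition}

To prove this, take a conformal coordinate $z$ centered at $p$ and an orthonormal frame of $N$, whose rank we call $r$. The equation becomes
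$$u_{z\bar z}=Pu+Vu,$$
where $P$ is a fixed real first-order operator and $V$ is the product of $A$ with a fixed positive function. We work with formal power series. Define a real right inverse $I$ of $\partial_z\partial_{\bar z}$ by
$$I(z^\alpha\bar z^\beta)=\frac{z^{\alpha+1}\bar z^{\beta+1}}{(\alpha+1)(\beta+1)}.$$
The operator $I(P+V)$ raises the order of vanishing. The formal solutions are therefore the series
\begin{equation}\label{E:formal}
u=(1-I(P+V))^{-1}\eta,\qquad\hbox{with $\eta$ harmonic.}
\end{equation}
The $\ell$-jet of $u$ is a polynomial function of the $\ell$-jets of $V$ and $\eta$.

Suppose that Petri's condition fails. Diagonalizing $(c_{ij})$, we find independent solutions $u_1,\dots,u_s$, $s\ge1$, and signs $\epsilon_i$ such that
$$B(z,w)=\sum_i\epsilon_i\,u_i(z)u_i(w)^T\qquad\hbox{satisfies}\qquad B(z,z)=0.$$
By unique continuation the Taylor series of the $u_i$ are independent. Thus $B$, as a series in $z,\bar z,w,\bar w$, has some finite order $d$.

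Fix $s$, $d$ and the signs; there are countably many choices. For $\ell\ge d+2$, let $X_\ell$ be the set of $\ell$-jets of $(V,\eta_1,\dots,\eta_s)$ such that $B$ has order exactly $d$ and the $\ell$-jet of $B(z,z)$ vanishes.

\begin{lemma}\label{L:rank}
At each point of $X_\ell$, the derivative with respect to $V$ of the $\ell$-jet of $B(z,z)$ has rank at least $\frac12(\ell-d)(\ell-d-1)-2d(\ell+1)$.
\end{lemma}

\noindent Proof: By (\ref{E:formal}), the derivative of $B(z,z)$ is $Y+Y^T$, where
$$Y=\big[(1-I(P+V))^{-1}I(\dot VB)\big]_{w=z}$$
and the operators act on the first variable. Complexifying this linear map does not change its rank.

Among the monomials of degree $d$ in $B$, let $e$ be the largest total degree in $z$ and $w$. Write the terms which attain it as
$$\sum_{i,j}C_{ij}\,z^i\bar z^jw^{e-i}\bar w^{d-e-j},$$
and let $C$ be a nonzero coefficient. There is a real symmetric matrix $A_0$ with $A_0C+C^TA_0\ne0$. Indeed, otherwise the choice $A_0=1$ shows that $C$ is skew; then $C$ commutes with all symmetric matrices, so it is scalar, hence zero.

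Take $\dot V=A_0z^\alpha\bar z^\beta$. Then $Y+Y^T$ has no terms of degree less than $\alpha+\beta+d+2$. In that degree no power of $z$ above $\alpha+e+1$ occurs, and the coefficient of $z^{\alpha+e+1}\bar z^{\beta+d-e+1}$ is
$$H(\alpha,\beta)=\sum_{i,j}\frac{A_0C_{ij}+C_{ij}^TA_0}{(\alpha+i+1)(\beta+j+1)}.$$
The functions $1/((\alpha+i+1)(\beta+j+1))$ are linearly independent. So some entry of $H$ is a nonzero rational function, whose numerator has degree at most $d$ in each variable. It vanishes at no more than $2d(\ell+1)$ points of $\{0,\dots,\ell\}^2$.

Order monomials first by increasing degree and then by decreasing power of $z$. The pairs with $\alpha+\beta\le\ell-d-2$ and $H(\alpha,\beta)\ne0$ give images with distinct leading monomials. These images are independent. \qed

\vskip .1in
The jets of the $\eta_i$ range over a space of dimension $sr(2\ell+1)$. Choose $\ell$ so large that the rank in Lemma~\ref{L:rank} exceeds this number. Then $X_\ell$ lies locally in submanifolds of smaller dimension than the space of $\ell$-jets of $V$. Being locally closed, $X_\ell$ is $\sigma$-compact. Its projection to the jets of $V$ is thus a countable union of compact null sets, and is meager. The map sending $A$ to the $\ell$-jet of $V$ is continuous and open, so the preimage is meager too. This proves Proposition~\ref{P:petri}.

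\section{Bumpy metrics for branched covers}\label{S:bumpy}

\begin{proposition}\label{P:generic}
Suppose that $\dim M\ge3$. For a generic metric and every prime minimal immersion $f:S\to M$, each $\Gamma$-cover of $S$ is a regular point of the family $Q_{f\circ\pi_t}$ for some local family $\pi_t$. The same holds for a generic metric in any conformal class.
\end{proposition}

We begin by showing that changes of the potential produce all invariant forms on the kernel.

\begin{lemma}\label{L:onto}
Let $\pi$ be a $\Gamma$-cover and $K=K(f\circ\pi)$. Suppose that the Jacobi operator of $f$ satisfies Petri's condition at an interior point $p$ of a disk $D$, and that $p$ is not a branch value. Then every element of $\Sym(K)$ has the form $\int_{\tilde\Sigma}\langle(\pi^*A)u,v\rangle\,\pi^*dA$, with $A$ symmetric and supported in $D$.
\end{lemma}

\noindent Proof: The dual of $\Sym(K)$ is the space $(S^2K)^\Gamma$ of invariant symmetric tensors. Let $u_i$ be a basis of $K$, and suppose that an invariant tensor $\sum c_{ij}u_i\otimes u_j$ annihilates all these forms. Evaluated pointwise, it is an invariant section of $S^2\pi^*N$. It therefore descends to $S$ away from the branch values, and vanishes on $D$. On one sheet over a neighborhood of $p$, the $u_i$ are independent by unique continuation. Petri's condition gives $c_{ij}=0$. \qed

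\vskip .1in
We now prove the proposition. By White's theorem (\cite{W1}, \cite[Theorem~2.1 and \S3]{W2}), for a generic metric, or a generic metric in a conformal class, every prime minimal immersion has $K(f)=0$.

Let $f_0$ be such an immersion for a metric $g_0$. By the implicit function theorem, each $g$ in a neighborhood $\mathcal U$ of $g_0$ has a unique minimal immersion $f_g$ among the small normal graphs over $f_0$. It depends continuously on $g$ and has injective points. We identify its normal bundle with that of $f_0$. The space of pairs $(g_0,f_0)$ is second countable, so countably many of the families $(\mathcal U,f_g)$ account for all such pairs up to reparametrization.

There are only countably many Galois covers with given branch values. Hence we can choose countably many local families, and compact sets $C\subset T$ of their parameters, which together contain every Galois cover of $S$.

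Fix one family $(\mathcal U,f_g)$, one local family and one set $C$. Let $\mathcal U'\subset\mathcal U$ consist of the metrics for which $Q_{f_g\circ\pi_t}$ is regular at all $t\in C$. It suffices to prove that $\mathcal U'$ is open and dense in $\mathcal U$. Openness follows from Lemma~\ref{L:regular}(1) and the compactness of $C$.

To prove density, let $g\in\mathcal U$ and choose a closed disk $D$ of injective points of $f_g$. For small $A$ supported in $D$, the metric $g_A$ of Lemma~\ref{L:perturb} has $f_{g_A}=f_g$, by uniqueness. Proposition~\ref{P:petri} gives an arbitrarily small $A_1$ such that $J+A_1$ satisfies Petri's condition at $b+1$ interior points of $D$. For each $t$, one of these is not a branch value of $\pi_t$.

Let $Q_{t,A}$ be the pullback by $\pi_t$ of the form of $J+A_1+A$. By Lemmas~\ref{L:onto} and \ref{L:regular}(1) and compactness, there is a finite-dimensional space $\mathcal E$ of endomorphisms $A$ such that the family $(t,A)\mapsto Q_{t,A}$ is regular on a neighborhood of $C\times\{0\}$ in $T\times\mathcal E$. In this neighborhood each set
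$$Z_K=\{(t,A):\ker Q_{t,A}\cong K\}$$
is a submanifold, and there are countably many of them. By Sard's theorem there are arbitrarily small $A$ which are regular values of all the projections $Z_K\to\mathcal E$.

At a point of $Z_K$ over such an $A$, the map $(\dot t,\dot A)\mapsto\dot Q|_{\ker Q}$ is onto, and its kernel projects onto $\mathcal E$. It therefore remains onto when restricted to $\dot A=0$. Thus $g_{A_1+A}\in\mathcal U'$, and Proposition~\ref{P:generic} is proved.

\vskip .1in\noindent
{\bf Proof of parts 1 and 2 of the Main Theorem.} For a generic metric in dimension at least four, all prime minimal surfaces are immersions (\cite[Main Theorem and \S8]{Mo1}; see also \cite[Proposition~6.5]{N}). So Proposition~\ref{P:generic} applies to all of them. Lemma~\ref{L:regular}(2) gives the assertion about codimension. In particular,
\begin{equation}\label{E:2b}
c(K(f\circ\pi))\le2b\qquad\hbox{for every Galois cover $\pi$ with $b$ branch values.}
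\end{equation}
Let $K'\subset K=K(f\circ\pi)$ be a subrepresentation, and let $\Gamma'$ be the kernel of the action on $K'$. Then $\tilde\Sigma/\Gamma'\to S$ is a $\Gamma/\Gamma'$-cover with exactly $b(K')$ branch values. Its space of normal Jacobi fields is $K^{\Gamma'}\supset K'$. Applying (\ref{E:2b}) to this cover gives $c(K')\le c(K^{\Gamma'})\le2b(K')$. Hence $K$ is admissible.

If $K(h)=0$, Proposition~\ref{P:hessian} shows that the covers of $f$ near $h$ form a nondegenerate critical submanifold. If $K(h)\ne0$, apply Lemma~\ref{L:regular}(3) to the Galois closure. This produces arbitrarily close covers with the same $\nu$ and no normal Jacobi fields. Their nullity is smaller, so $h$ lies on no nondegenerate critical submanifold, by Lemma~\ref{L:constant}. Finally, having nonzero kernel is a closed condition, and it defines a null set because $c(K)\ge1$ for $K\ne0$. \qed

\section{Prescribing the Jacobi fields}\label{S:prescribe}

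Part 3 of the Main Theorem will follow from a statement about scalar operators.

\begin{proposition}\label{P:scalar}
Let $\pi$ be a $\Gamma$-cover of a closed connected Riemannian surface $S$, let $K$ be admissible, and let $Z\subset S$ be finite. There are a smooth function $V$ on $S$, vanishing near $Z$, and a local family $\pi_t$ with $\pi_0=\pi$, such that the pullbacks $Q_t$ of $\int(|du|^2+Vu^2)\,dA$ are regular at $t=0$ and $\ker Q_0\cong K$.
\end{proposition}

Choose pairwise disjoint closed disks in $S$ as follows: conformal coordinate disks $\{|z_j|\le2\}$ centered at the $p_j$, and two more disks $D$ and $D'$ which miss $Z$. Let $p$ be an interior point of $D$. Let $S^*$ be the complement of $Z$ and all these disks; its preimage in $\tilde\Sigma$ is connected. In this section the metric and functions on $S$ are pulled back to $\tilde\Sigma$ without change of notation.

We first obtain the right kernel, and afterwards make the family regular.

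\subsection{Networks and potentials}

\begin{lemma}\label{L:kernel}
For any representation $K$ there is a smooth $V$, supported in $S^*\cup D$, such that $-\Delta+V$ satisfies Petri's condition at $p$ and its pullback to $\tilde\Sigma$ has kernel isomorphic to $K$.
\end{lemma}

By a {\em network\/} we mean a finite graph drawn in $S^*$, possibly with crossings, with real weights on its edges and vertices. Lift it to $\tilde\Sigma$ and assign a real variable to each lifted vertex. A lifted edge of weight $w$ with end variables $x,x'$ contributes $wxx'$, and a lifted vertex of weight $a$ contributes $ax^2$. The sum is an invariant quadratic form.

Choose $k\ge1$ with $K\subset F=\R[\Gamma]^k$. Take $k$ vertices in $S^*$, so that the functions on their lifts form the representation $F$. For each orbit of pairs of distinct lifted vertices, draw an edge with a lift joining such a pair. We can assume that the edges meet only at their ends and at finitely many transverse double points. Every $B\in\Sym(F)$ is the form of this network for suitable weights, linear in $B$. We let $B$ range over the closed unit ball $\mathbb B$.

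We next modify the network by three moves. In each move the new form is nondegenerate in the new variables $y,y'$, and its critical value with respect to them is the old form.

\vskip .05in\noindent{\em Subdivision.} Insert two vertices in an edge, and replace $wxx'$ by $wxy-yy'+y'x'$.

\vskip .05in\noindent{\em Removal of crossings.} By subdivision we can suppose that there are no loops, and that each crossing is formed by two edges of weight $-1$ which are diameters of a small disk. Number their ends $x_1,\dots,x_4$ cyclically. Replace $-x_1x_3-x_2x_4$ by
$$\tfrac12y^2-y\sum_ix_i+\sum_ix_ix_{i+1}+\tfrac12\sum_ix_i^2.$$
The new graph in the disk is a wheel with four spokes and has no crossing.

\vskip .05in\noindent{\em Change of sign.} Draw a path of two edges alongside each edge, and replace $wxx'$ by
$$(w-2L^2)xx'-y^2-2Ly(x+x')-L^2(x^2+x'^2).$$
If the constant $L$ is large, all edge weights are now negative for all $B\in\mathbb B$.

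\vskip .05in
The result is an embedded graph, independent of $B$, whose form can be written
$$q_B(\xi)=\sum_{\text{lifted edges }e=xx'}c_e(\xi_x-\xi_{x'})^2+\sum_{\text{lifted vertices }x}a_x\xi_x^2,\qquad c_e>0.$$
The coefficients are invariant and continuous in $B$. The reduction of $q_B$, along restriction to the original vertices, is $B$.

We now approximate $q_B$ by a differential operator. Thicken the graph to a Lipschitz domain in $S^*$, made of disjoint closed disks $D_v$ about the vertices and disjoint closed strips $R_e$ attached to them at their ends. Let $\kappa_e>0$ be the least Dirichlet integral on $R_e$ of a function equal to $0$ on one end and $1$ on the other. Choose $u_\xi\in L^2_1(\tilde\Sigma)$, linear in $\xi$, which equals $\xi_x$ on each lifted disk $D_x$ and has Dirichlet integral $\kappa_e(\xi_x-\xi_{x'})^2$ on each lifted strip. Choose smooth $\beta_v\ge0$, supported in $D_v$, with integral one. Define $m(u)_x=\int_{D_x}\beta_vu\,dA$ for $x$ over $v$, so that $m(u_\xi)=\xi$.

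Given $\epsilon>0$, choose smooth functions $\theta_v,\theta_e:S\to[0,1]$ which equal one on $D_v$ and $R_e$ respectively. We take their supports in $S^*$, and so close to these sets that the Dirichlet integral of $u_\xi$ over the lifts of the excess regions is at most $\epsilon^2|\xi|^2$. Put
$$\sigma=\epsilon+\frac1\epsilon\sum_v\theta_v+\sum_e\frac{c_e}{\kappa_e}\theta_e,\qquad P_B(u)=\int_{\tilde\Sigma}\Big(\sigma|du|^2+\sum_va_v\beta_vu^2\Big)dA.$$
With constants $C$ independent of $\epsilon$ and $B$, we have
\begin{equation}\label{E:upper}
P_B(u_\xi)\le q_B(\xi)+C\epsilon|\xi|^2.
\end{equation}

For a lower bound, let $m(u)=\xi$, and let $I$ be the Dirichlet integral of $u$ over the lifted disks. By the Poincar\'e inequality, the potential term of $P_B(u)$ differs from $\sum a_x\xi_x^2$ by at most $CI$. Also, the functions $u-\xi_x$ on the disks have a common extension $u'$ with $\int|du'|^2\le CI$. Since $u-u'=\xi_x$ on $D_x$, on each lifted strip we have
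$$\int|du|^2\ge(1-\sqrt\epsilon)\int|d(u-u')|^2-\frac1{\sqrt\epsilon}\int|du'|^2\ge(1-\sqrt\epsilon)\kappa_e(\xi_x-\xi_{x'})^2-\frac{CI}{\sqrt\epsilon}.$$
For small $\epsilon$ the term $I/\epsilon$ in $P_B(u)$ absorbs the errors involving $I$. Hence
\begin{equation}\label{E:lower}
P_B(u)\ge\epsilon\int_{\tilde\Sigma}|du|^2dA+q_B(\xi)-C\sqrt\epsilon\,|\xi|^2.
\end{equation}

By (\ref{E:upper}) and (\ref{E:lower}), $P_B$ is coercive on $\ker m$, and its reduction along $m$ tends to $q_B$ as $\epsilon\to0$, uniformly on $\mathbb B$. Reduce once more, to the original vertices. For a fixed small $\epsilon$ we obtain a continuous map $\Psi:\mathbb B\to\Sym(F)$ with
$$|\Psi(B)-B|<\tfrac12,\qquad \ker P_B\cong\ker\Psi(B).$$
These properties persist if we add $\epsilon\int V_0u^2dA$ to every $P_B$, where $V_0$ is small and supported in $D$. By Proposition~\ref{P:petri} we can do so with $-\Delta+V_0$ satisfying Petri's condition at $p$.

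Choose $B_0\in\Sym(F)$ with kernel $K$ and $|B_0|\le\frac12$. Brouwer's theorem, applied to $B\mapsto B-\Psi(B)+B_0$, gives $B\in\mathbb B$ with $\Psi(B)=B_0$. Finally, the substitution $u\mapsto\sqrt\sigma\,u$ transforms $P_B$ into the form of $-\Delta+V$, where
$$V=\frac{\Delta\sqrt\sigma}{\sqrt\sigma}+\frac1\sigma\sum_va_v\beta_v+V_0.$$
Since $V=V_0$ on $D$, Lemma~\ref{L:kernel} is proved.

\subsection{Taylor coefficients at the branch points}

Take $V$ as in Lemma~\ref{L:kernel}. Write $Q$ for its form on $\tilde\Sigma$, and identify $K$ with $\ker Q$. At a point over $p_j$ fixed by $\tau_j$, choose a coordinate $\zeta_j$ with $z_j=\zeta_j^{e_j}$. Then $\tau_j$ multiplies $\zeta_j$ by a primitive $e_j$-th root of unity $\rho_j$. Since $V=0$ on the coordinate disks, an element of $K$ has an expansion
$$u=u(0)+2\re\sum_{l\ge1}a_{jl}(u)\zeta_j^l.$$
We extend $a_{jl}$ to all of $L^2_1(\tilde\Sigma)$ as the $l$-th Fourier coefficient on the circle $|\zeta_j|=1$.

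Let $\mathcal A$ be the complex vector space of collections $\alpha=(\alpha_{jl})$ of real linear maps $K\to\C$, for $1\le j\le b$ and $1\le l<e_j$, such that
$$\alpha_{jl}(u\circ\tau_j)=\rho_j^l\,\alpha_{jl}(u).$$
The coefficients $a_{jl}$ give an element of $\mathcal A$. The next lemma says that they can be varied freely without losing the kernel.

\begin{lemma}\label{L:free}
For every $\alpha$ in some nonempty open subset of $\mathcal A$, there is a smooth $U$ supported in $D$, and an equivariant isomorphism $R$ from $K$ onto the kernel of $-\Delta+V+U$ on $\tilde\Sigma$, such that $a_{jl}\circ R=\alpha_{jl}$.
\end{lemma}

\noindent Proof: Let $\beta\ge0$ be a nonzero smooth function supported in $D'$. The form $\int\beta uv\,dA$ is positive definite on $K$ by unique continuation. Let $m:L^2_1(\tilde\Sigma)\to K$ be the orthogonal projection that it defines. Reducing the form of $-\Delta+V+U$ along $m$ gives $\Phi_U$ and $R_U$, for small $U$. It suffices to show that
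$$U\mapsto\big(\Phi_U,(a_{jl}\circ R_U)\big)\in\Sym(K)\oplus\mathcal A$$
has surjective derivative at $U=0$.

Let $Y$ be the real span of the real and imaginary parts of the functionals $u\mapsto a_{jl}(u\circ\gamma)$, for $\gamma\in\Gamma$ and $1\le l<e_j$. Fourier coefficients on distinct circles are independent. So $\mathcal A$ is the space of equivariant maps $K\to Y^*$, and its real dual is $(K\otimes Y)^\Gamma$. For $y\in Y$, define $w_y\in\ker m$ by $Q(w_y,v)=y(v)$ for all $v\in\ker m$. Then
\begin{equation}\label{E:wy}
(-\Delta+V)w_y=y\qquad\hbox{as distributions outside $\pi^{-1}(D')$.}
\end{equation}
Differentiating the definitions of $\Phi_U$ and $R_U$, we find for $u,u'\in K$ that
$$\dot\Phi(u,u')=\int\dot Uuu'\,dA,\qquad y(\dot Ru)=Q(w_y,\dot Ru)=-\int\dot Uuw_y\,dA.$$

Let $u_i$ and $y_k$ be bases of $K$ and $Y$. An element $(c,c')$ of $(S^2K)^\Gamma\oplus(K\otimes Y)^\Gamma$ which annihilates the image of the derivative gives an invariant function
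$$\sum c_{ik}u_iu_k-\sum c'_{ik}u_iw_{y_k}$$
which vanishes over $D$. Petri's condition will give $c=0$ and $c'=0$, once we know that the germs of the $u_i$ and $w_{y_k}$ at a point over $p$ are independent.

Suppose that $u+w_y$ vanishes near such a point, with $u\in K$. By (\ref{E:wy}) and unique continuation, it vanishes on the connected set obtained by removing from $\tilde\Sigma$ the preimages of $D'$ and of the disks $\{|z_j|\le1\}$. Over each $\{|z_j|<1\}$ it is harmonic with zero boundary values, so it vanishes there too. Since $y$ is supported on the boundary circles, (\ref{E:wy}) gives $y=0$. Hence $u=0$ as well. \qed

\vskip .1in
These coefficients govern the motion of the branch points, through a form of Rauch's variational formula. For $\alpha\in\mathcal A$, define $q_j(\alpha)\in\Sym(K)\otimes\C$ by
$$q_j(\alpha)(u,u)=\frac1{e_j^2}\sum_{\gamma\in\Gamma}\ \sum_{l=1}^{e_j-1}l(e_j-l)\,\alpha_{jl}(u\circ\gamma)\,\alpha_{j,e_j-l}(u\circ\gamma).$$
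Use the local family given by $\chi_t(z_j)=z_j+t_j\theta(z_j)$, where $t\in\C^b$ is small and $\theta$ is a cutoff supported in $\{|z_j|<2\}$ which equals one near zero.

\begin{lemma}\label{L:rauch}
For the potential $V+U$ of Lemma~\ref{L:free}, this family is regular at $t=0$ if the real and imaginary parts of $q_1(\alpha),\dots,q_b(\alpha)$ span $\Sym(K)$.
\end{lemma}

\noindent Proof: The potential vanishes where $\chi_t$ differs from the identity, so only the Dirichlet integral varies. Let $v=Ru$ be in the kernel. By (\ref{E:beltrami}),
$$\dot Q(v,v)=-8\re\sum_j\dot t_j\int\frac{\partial\theta}{\partial\bar z_j}\,H_j\,dx\,dy,\qquad H_j=\sum_{\text{sheets}}\Big(\frac{\partial v}{\partial z_j}\Big)^2.$$
The function $H_j$ is holomorphic on the punctured disk. By Stokes' theorem the integral is a fixed nonzero real multiple of its residue. Now
$$\frac{\partial v}{\partial z_j}=\sum_{l\ge1}\frac l{e_j}a_{jl}(v)\zeta_j^{\,l-e_j}.$$
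Squaring and summing over the sheets shows that the residue is $q_j(\alpha)(u,u)$. \qed

\vskip .1in
Admissibility enters only in the following lemma.

\begin{lemma}\label{L:rado}
If $K$ is admissible, the spanning condition of Lemma~\ref{L:rauch} holds for a dense set of $\alpha\in\mathcal A$.
\end{lemma}

\noindent Proof: We use Rado's theorem \cite{R} in the form given by Perfect \cite{P}. If $X_1,\dots,X_s$ are nonempty subsets of a finite-dimensional vector space, then the largest dimension spanned by a choice of elements $x_i\in X_i$ is
$$\min_{I\subset\{1,\dots,s\}}\Big(\dim\operatorname{span}\bigcup_{i\in I}X_i+s-|I|\Big).$$
We apply it in $\Sym(K)\otimes\C$ to the $2b$ sets $X_j=q_j(\mathcal A)$ and $\overline X_j$.

Regard a tensor $\Theta\in(S^2K)^\Gamma\otimes\C$ as a bilinear form on $K^*\otimes\C$. The functionals $\alpha_{jl}$ range independently over the nontrivial eigenspaces of $\tau_j$. So $\Theta$ annihilates $X_j$ exactly when it pairs the eigenspaces for $\rho_j^l$ and $\rho_j^{-l}$ to zero, for all $0<l<e_j$; here we polarize if $2l=e_j$. By invariance, $\Theta$ pairs each eigenspace only with the one for the inverse eigenvalue. The condition therefore says that the image of $\Theta:K^*\otimes\C\to K\otimes\C$ is fixed by $\tau_j$. The condition for $\overline X_j$ is the same.

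Select a subcollection $I$ of the $2b$ sets, and let $P$ be the set of indices $j$ which occur in it, so that $|I|\le2|P|$. Let $K_P$ be the largest subrepresentation on which $\tau_j$ acts trivially for all $j\in P$. The image of $\Theta$ is a subrepresentation, so the annihilator of the selected sets is $(S^2K_P)^\Gamma\otimes\C$. Their span thus has codimension
$$c(K_P)\le2b(K_P)\le2b-2|P|\le2b-|I|.$$
By Rado's theorem, some choice of one element from each set spans the whole space.

Each $q_j$ involves only the variables $\alpha_{jl}$ with that $j$. Hence there are $\alpha,\alpha'\in\mathcal A$ such that the $q_j(\alpha)$ and $\overline{q_j(\alpha')}$ span. Some minor of order $c(K)$ of these vectors is therefore a nonzero polynomial in $\alpha$ and $\overline{\alpha'}$. Such a polynomial remains nonzero when we set $\alpha'=\alpha$, and so is nonzero on a dense subset of $\mathcal A$. \qed

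\vskip .1in
Choosing $\alpha$ in both the open set of Lemma~\ref{L:free} and the dense set of Lemma~\ref{L:rado} proves Proposition~\ref{P:scalar}.

\subsection{Completion of the proof of the Main Theorem}

Let $g$ be any metric on $M$. Immerse $S$ in a three-dimensional ball within $M$, and perturb to general position. This gives an immersion $f$ with a nowhere zero normal field, whose only self-intersections are finitely many transverse double points. Let $Z\subset S$ be their preimage, which is empty if $\dim M\ge5$. Near each double point choose coordinates in which both sheets are planes. After a $C^0$-small change, $g$ is constant in these coordinates near the double point.

Split the normal bundle orthogonally as $N=\R\oplus N'$, and choose a metric connection $\nabla'$ on $N'$. Near $Z$ we take the splitting constant and the connection trivial in the coordinates. The connection $d\oplus\nabla'$ and the metric $f^*g$ determine a metric on the total space of $N$. Its zero section is totally geodesic, with normal connection $d\oplus\nabla'$.

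Transplant this metric by the exponential map to a thin neighborhood of $f(S)$. It agrees with $g$ along $f(S)$ and near the double points, so it can be patched to $g$ with an arbitrarily $C^0$-small change. Now $f$ is minimal, and the endomorphism $W$ in (\ref{E:Q}) vanishes near $Z$.

Take $V$ from Proposition~\ref{P:scalar}, and a smooth $w\ge0$ which vanishes near $Z$ but not identically. By Lemma~\ref{L:perturb}, a further $C^0$-small change gives a metric $g_0$ for which $f$ is minimal with Jacobi operator
$$(-\Delta+V)\oplus(\nabla'^*\nabla'+w).$$
The second summand is positive on every connected cover. Lift $\chi_t$ to $N$ so as to preserve the splitting. Then $K(f\circ\pi)\cong K$, and the family $Q_{f\circ\pi_t}$ is regular at $t=0$.

Admissibility applied to $K^\Gamma$ gives $K(f)=K^\Gamma=0$. So $f$ persists as a minimal immersion for all metrics $C^\infty$-near $g_0$, and it remains prime because it has injective points. By Lemma~\ref{L:regular}(1), for each of these metrics some $\pi_t$ has kernel isomorphic to $K$. Since $g_0$ is arbitrarily $C^0$-close to $g$, this proves part 3. \qed

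\vskip .1in\noindent
{\bf Proof of Corollary~\ref{C:bounds}.} Let $K$ be the space of normal Jacobi fields of the Galois closure, so that $K^\Gamma=0$ and $k=\dim K^\Delta$. In the first case $\R[\Gamma/\Delta]=\R\oplus U$, with $U$ faithful and absolutely irreducible. By Frobenius reciprocity, $k$ is the multiplicity of $U$ in $K$. The representation $U^k$ is admissible exactly when $k(k+1)/2\le2b$.

In the second case $\Gamma$ is cyclic of order $d$, $\Delta$ is trivial and $b=2$. Real irreducible representations have dimension at most two, so $k\le2c(K)\le8$. If $d\ge9$, there are four distinct two-dimensional irreducible representations, and their sum is admissible. The sharpness statements follow from part 3 of the Main Theorem. \qed

\section{Unstable minimal surfaces}\label{S:unstable}

To prove Theorem~\ref{T:unstable} it suffices, by Proposition~\ref{P:hessian} and Lemma~\ref{L:constant}, to find a path of covers along which the index changes. We join copies of $\Sigma$ along many slits. Very short slits do not destroy any negative direction. Slits whose length is comparable to their spacing stabilize a whole sheet, much as small obstacles raise the spectrum in the crushed ice problem of Rauch and Taylor \cite{RT}.

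Fix a smooth conformal metric on $\Sigma$, and let $\lambda=\ind Q_h\ge1$. Choose points $x_1,x_2,\dots$, each as far as possible from its predecessors. Given $s$, let $4\delta$ be the greatest distance from a point of $\Sigma$ to $\{x_1,\dots,x_s\}$. The open balls $B_{2\delta}(x_i)$ are disjoint, the closed balls of radius $4\delta$ cover $\Sigma$ with bounded overlap, and $\delta\to0$ as $s\to\infty$.

For $0<\epsilon\le\delta$, draw a geodesic slit of length $\epsilon$ centered at each $x_i$, $i\le s$, in a fixed direction. We form two covers.
\begin{itemize}
\item The double cover $\phi_\epsilon$ consists of two copies of $\Sigma$, joined crosswise along all the slits.
\item The cover $\psi_\epsilon$ consists of copies $\Sigma_0,\dots,\Sigma_s$, with $\Sigma_i$ joined crosswise to $\Sigma_0$ along the $i$-th slit only. If $\Sigma=S^2$, it is a rational map of degree $s+1$.
\end{itemize}
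Points have zero capacity, so $Q_h$ is negative definite on a $\lambda$-dimensional space of sections which vanish near $x_1,\dots,x_s$. When $\epsilon$ is small, we can place this space on each sheet separately. Thus
\begin{equation}\label{E:short}
\ind Q_{h\circ\phi_\epsilon}\ge2\lambda,\qquad\ind Q_{h\circ\psi_\epsilon}\ge(s+1)\lambda\qquad\hbox{for small $\epsilon$.}
\end{equation}
Theorem~\ref{T:unstable} follows by comparing (\ref{E:short}) with the next lemma.

\begin{lemma}
If $s$ is large, then $\ind Q_{h\circ\phi_\delta}=\lambda$. If in addition $K(h)=0$, then $\ind Q_{h\circ\psi_\delta}\le s\lambda$.
\end{lemma}

\noindent Proof: Integrals are taken in the pulled back metric, and constants are independent of $s$. In either cover, let $Y_i$ be the connected double cover of $B_{2\delta}(x_i)$ which contains the $i$-th slit. After rescaling, the $Y_i$ are uniformly bi-Lipschitz to one fixed surface. Let $\Sigma^\circ$ be a sheet carrying all the slits, with the balls $B_\delta(x_i)$ removed.

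A function on the annulus $B_{2\delta}(x_i)-B_\delta(x_i)$ extends across the hole with its Dirichlet integral and its $L^2_1$ norm multiplied by at most a constant. Extend $|u|$ from $\Sigma^\circ$ in this way, and apply the Poincar\'e inequality on the balls $B_{4\delta}(x_i)$. Since $|d|u||\le|\nabla u|$, we obtain
\begin{equation}\label{E:poincare}
\int_{\Sigma^\circ}|u|^2\le C\delta^2\int_{\Sigma^\circ}|\nabla u|^2+C\sum_i\int_{Y_i}|u|^2.
\end{equation}

On the double cover the even sections contribute index $\lambda$. An odd section has mean zero on $Y_i$ in a frame pulled back from $B_{2\delta}(x_i)$. Hence $\int_{Y_i}|u|^2\le C\delta^2\int_{Y_i}(|\nabla u|^2+|u|^2)$. By (\ref{E:poincare}), the same inequality holds with $Y_i$ replaced by the whole cover. For small $\delta$ the form is therefore positive on odd sections, which proves the first assertion.

Now suppose that $K(h)=0$. For $i\ge1$ let $\Sigma_i^\circ=\Sigma_i-B_\delta(x_i)$, and let $Q_i$ be the integral (\ref{E:Q}) taken over $\Sigma_i^\circ$. We impose $s\lambda$ linear conditions on a section $u$ of the cover $\psi_\delta$: on each $\Sigma_i^\circ$ it is to be $L^2$-orthogonal to the $\lambda$ negative eigensections of $J$. We claim that for small $\delta$ these conditions imply
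\begin{equation}\label{E:coercive}
Q_i(u,u)\ge c\,\|u\|^2_{L^2_1(\Sigma_i^\circ)},\qquad\hbox{with a fixed $0<c\le1$.}
\end{equation}
As $W$ is bounded, it suffices to prove $Q_i(u,u)\ge\frac12\mu\int_{\Sigma_i^\circ}|u|^2$, where $\mu$ is the least positive eigenvalue of $J$. If this failed along a sequence $\delta\to0$, we could normalize the sections in $L^2$ and extend them across the holes with bounded $L^2_1$ norm. A weak limit would have $L^2$ norm one, be orthogonal to the negative eigensections, and satisfy $Q_h\le\mu/2$. This is impossible because $K(h)=0$.

Let $A_i=Y_i\cap\Sigma_i^\circ$, an annulus of area $O(\delta^2)$. The Poincar\'e inequality on $Y_i$ gives the first of the following estimates. The second follows from H\"older's inequality and the embedding $L^2_1\subset L^4$, applied to the extension of $u|_{\Sigma_i^\circ}$:
\begin{equation}\label{E:neck}
\int_{Y_i}|u|^2\le C\delta^2\int_{Y_i}|\nabla u|^2+C\int_{A_i}|u|^2,\qquad\int_{A_i}|u|^2\le C\delta\,\|u\|^2_{L^2_1(\Sigma_i^\circ)}.
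\end{equation}
Let $\Omega$ be the complement of $\Sigma_1^\circ\cup\dots\cup\Sigma_s^\circ$ in the cover, and put
$$\mathcal N=\int_\Omega|\nabla u|^2+\sum_{i=1}^s\|u\|^2_{L^2_1(\Sigma_i^\circ)}.$$
Since $\Omega\subset\Sigma^\circ\cup\bigcup Y_i$, the estimates (\ref{E:poincare}) and (\ref{E:neck}) give $\int_\Omega|u|^2\le C\delta\mathcal N$. With (\ref{E:coercive}), we conclude that
$$Q_{h\circ\psi_\delta}(u,u)\ge(c-C\delta)\mathcal N\ge0$$
for small $\delta$. The form is thus nonnegative on a subspace of codimension at most $s\lambda$. \qed

\vskip .1in\noindent
{\bf Proof of Corollary~\ref{C:MB}.} Suppose that $h$ lies on no nondegenerate critical submanifold. Then $K(h)\ne0$ by the Main Theorem. Apply Proposition~\ref{P:generic} and Lemma~\ref{L:regular}(3) to the Galois closure, and take $\Delta$-invariant sections. This gives an unstable cover with the same domain as $h$.

Conversely, suppose that $h$ is unstable. Then Theorem~\ref{T:unstable}(1) gives a surface which lies on no nondegenerate critical submanifold. If $h$ is a two-sphere, we can find such a surface of genus zero: take $h$ itself when $K(h)\ne0$, and use Theorem~\ref{T:unstable}(2) when $K(h)=0$. \qed

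\end{document}
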